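# Heat content of Lévy processes without scaling assumptions: the leading term, a converse, and the second term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cygan and Grzywny found the small-time heat loss of a set of finite perimeter for isotropic Lévy processes whose exponent varies regularly with index in $(1,2]$, and for processes of finite variation. We give the leading term for every remaining Lévy process, and two-sided bounds for all times. We prove that their regular variation hypothesis is necessary for their limit to exist. On $C^{1,1}$ sets we find the expansion up to $o(t)$ for every Lévy process. We obtain the same expansions for the spectral heat content, with the leading term valid on Lipschitz sets.

## 1. Introduction

Let $X$ be a Lévy process in $\mathbb R^d$, not identically zero, with $\mathbb E e^{i\xi\cdot X_t}=e^{-t\psi(\xi)}$ and
$$\psi(\xi)=\xi\cdot A\xi-i\gamma\cdot\xi+\int\big(1-e^{i\xi\cdot y}+i\xi\cdot y\,1_{|y|\le1}\big)\nu(dy).$$
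It has infinite variation exactly when $A\ne0$ or $\int(1\wedge|y|)\,\nu(dy)=\infty$. For a measurable set $\Omega$ with $0<|\Omega|<\infty$, put
$$H(t)=\int_\Omega\mathbb P(x+X_t\notin\Omega)\,dx=\mathbb E\,\phi(X_t),\qquad \phi(y)=|\{x\in\Omega:x+y\notin\Omega\}|.$$
If $\Omega$ is open, let $\tau$ be its exit time and put $L(t)=\int_\Omega\mathbb P_x(\tau\le t)\,dx$. Then $|\Omega|-H$ is the heat content and $|\Omega|-L$ is the spectral heat content.

When $\Omega$ has finite perimeter, $\sigma$ is its perimeter measure and $n$ its outer normal. For isotropic $X$ we write $\psi(r)$ for the radial profile, $\psi^*(r)=\sup_{[0,r]}\psi$, and $\psi^-(u)=\inf\{r:\psi(r)\ge u\}$. The class of functions regularly varying at infinity with index $\alpha$ is $\mathcal R_\alpha$. All limits in $t$ are as $t\downarrow0$.

### Known results

Extending work of Acuña Valverde [1] on stable processes, Cygan and Grzywny [7, Theorem 2] proved the following. If $\Omega$ is open with finite perimeter, $X$ is isotropic, and $\psi\in\mathcal R_\alpha$ with $1<\alpha\le2$, then
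$$\psi^-(1/t)\,H(t)\to\pi^{-1}\Gamma(1-1/\alpha)\operatorname{Per}(\Omega).\tag{1}$$
They also found $\lim H(t)/t$ for finite variation, a general upper bound, and a lower bound under isotropy and a scaling condition.

Later work on $H$ includes the following.

- The limit (1) was extended in [8] to symmetric processes that are multivariate regularly varying with index greater than one.
- Grzywny, Park and Song [14] treated open sets of infinite perimeter, for driftless processes of finite variation.
- Gennaioli and Stefani [12] proved Bourgain–Brezis–Mironescu (BBM) limits along subsequences for general families of kernels, and applied them to heat kernels.
- Beyond Brownian motion, further terms are known for classes of finite variation processes [13], for stable processes on intervals [1, 13], and for the Cauchy process on convex bodies [2].

For $L$, van den Berg and Le Gall [4] found two terms for Brownian motion on $C^3$ domains. For jump processes of infinite variation in $d\ge2$, the leading term is known on $C^{1,1}$ sets. Following [18, 21], Lee and Park [19] covered symmetric processes with a weak scaling condition on the Lévy density, and Sarkar [23] covered isotropic processes. Sarkar lists the extension to $C^{1,\kappa}$ domains, $\kappa<1$, as open. Park [20] found the next term for symmetric stable processes on an interval.

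### New results

Define
$$m(t,u)=\frac1\pi\int_1^\infty\frac{1-\operatorname{Re}e^{-t\psi(ru)}}{r^2}\,dr,\qquad M(t)=\int m(t,n)\,d\sigma .$$

**Theorem 1 (leading term).** Let $\Omega$ have finite perimeter.

(a) There are $c,C>0$, depending only on $\Omega$, such that $cM(t)\le H(t)\le CM(t)$ for every Lévy process and every $t>0$.

(b) If $X$ has infinite variation, then $H(t)\sim M(t)$.

Moreover, if $X$ is isotropic of infinite variation, then $m(t,u)=m(t)$ does not depend on the unit vector $u$, and $H(t)/m(t)\to\operatorname{Per}(\Omega)$ even when $\operatorname{Per}(\Omega)=\infty$.

No symmetry, scaling, nondegeneracy or transition density is assumed. Corollary 5 below gives explicit forms in the nonsymmetric regularly varying case and at the critical index $\alpha=1$.

The next theorem shows that the normalization in (1) works only under the hypothesis of [7].

**Theorem 2 (converse).** Let $\Omega$ have finite perimeter, and let $X$ be isotropic with $\psi$ unbounded. The following are equivalent.

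(i) $\psi\in\mathcal R_\alpha$ for some $\alpha\in(1,2]$.

(ii) $\psi^-(1/t)H(t)$ has a finite limit.

(iii) $H$ varies regularly at $0$ with some index $\beta<1$.

In this case $\beta=1/\alpha$ and (1) holds.

For the second term, put
$$w(a)=\frac1\pi\int_1^\infty\frac{1-\cos ra}{r^2}\,dr,\qquad W(y)=\int w(n\cdot y)\,d\sigma .$$

**Theorem 3 (second term).** Let $\Omega$ be a bounded $C^{1,1}$ open set. For every Lévy process,
$$H(t)=M(t)+t\left(\int(\phi-W)\,d\nu+\frac1\pi\int n\cdot An\,d\sigma\right)+o(t),$$
and the integrals converge absolutely.

The spectral heat content can be computed from $H$. For open $\Omega$ let $\delta(x)=\operatorname{dist}(x,\Omega^c)$, and consider the condition
$$\lim_{r\to0}r^{-1}|\{0<\delta\le r\}|=\operatorname{Per}(\Omega)<\infty.\tag{M}$$
Bounded Lipschitz open sets satisfy (M); see [3].

For a $C^{1,1}$ set, let $S$ be the tangential derivative of $n$, extended by $Sn=0$. It is a bounded symmetric matrix, defined $\sigma$-a.e. Put
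$$A_n=A-\frac{(An)(An)^{\mathsf T}}{n\cdot An}\quad\text{if }An\neq0,\qquad A_n=A\quad\text{if }An=0 .$$

**Theorem 4 (spectral heat content).** Let $X$ be any nonzero Lévy process.

(a) If $\Omega$ is open and satisfies (M), then $L(t)\sim\int_0^tH(s)\,\frac{ds}s$. If $X$ also has infinite variation, then
$$L(t)\sim\int\mathbb E\Big[1\wedge\sup_{s\le t}n\cdot X_s\Big]d\sigma .$$

(b) If $\Omega$ is a bounded $C^{1,1}$ open set, then
$$L(t)=\int_0^tH(s)\,\frac{ds}s-\frac t2\int\operatorname{tr}(A_nS)\,d\sigma+o(t).$$

Part (a) answers the question in [23] for Lévy processes. Condition (M) cannot be omitted: for $\Omega=(-1,0)\cup(0,1)$ and $X_t=t$, one has $H(t)=t$ and $L(t)=2t$ for small $t$ [14]. For Brownian motion, (b) gives the mean curvature term of [4].

To my knowledge, Theorems 3 and 4(b) are new even for the fractional Laplacian with $1<\alpha<2$ and $d\ge2$. For $\psi(\xi)=|\xi|^\alpha$ they give
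$$\begin{aligned}H(t)&=\pi^{-1}\Gamma(1-1/\alpha)\operatorname{Per}(\Omega)\,t^{1/\alpha}-c_\alpha t+o(t),\\ L(t)&=\alpha\pi^{-1}\Gamma(1-1/\alpha)\operatorname{Per}(\Omega)\,t^{1/\alpha}-c_\alpha t+o(t),\end{aligned}\tag{2}$$
where
$$c_\alpha=\int\Big(\frac12\int|n\cdot y|\,d\sigma-\phi(y)\Big)\nu(dy)\in(0,\infty).$$

**Sources of the methods.** Theorem 1 follows from a short BBM-type argument. One step in Theorem 2 is a special case of the Drasin–Shea theorem [5, Chapter 5], which we reprove. Combining volumes of intersections of translates with a formula for expected maxima goes back to work on Szegő asymptotics by Kac [16], Widom [25] and Roccaforte [22]. Lemma 6 is a uniform version of dilation formulas from [6, 17]. Lemmas 9 and 10 extend small-time moment limits such as those in [15] to functionals of the range.

## 2. Preliminaries

The function $\phi$ is continuous, even and subadditive, and it tends to $|\Omega|$ at infinity. Hence $\phi(y)>0$ for $y\neq0$.

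We use the following facts from Galerne [11, Theorems 13 and 14]. For each unit vector $u$, the quotient $\phi(ru)/r$ has a limit in $[0,\infty]$ as $r\downarrow0$. The spherical mean of this limit is a positive dimensional constant times $\operatorname{Per}(\Omega)$, finite or not. If the perimeter is finite, then $\phi$ is Lipschitz and the limit is $\Pi(u)$, where
$$\Pi(y)=\frac12\int|n\cdot y|\,d\sigma=\int(n\cdot y)^+d\sigma .$$
The second equality holds because $\int n\,d\sigma=0$.

In the finite perimeter case, the functions $u\mapsto\phi(ru)/r$ are equi-Lipschitz, so the convergence is uniform. Subadditivity gives $\phi\le\Pi$. Therefore
$$\phi(y)=\Pi(y)+o(|y|)\ \ (y\to0),\qquad \Pi(y)\ge c|y|,\qquad\phi(y)\asymp1\wedge|y|.\tag{3}$$

For $0<\varepsilon\le1$, let $X^\varepsilon$ be $X$ with its jumps larger than $\varepsilon$ removed. By the Lévy–Itô decomposition, $X^\varepsilon=B+Z^\varepsilon$. Here $B$ is a Brownian motion with covariance $2At$, and $Z^\varepsilon$ is an independent sum of a drift and a compensated jump martingale. With $v_\varepsilon=\int_{|y|\le\varepsilon}|y|^2\nu(dy)$, Doob's inequality gives, for fixed $\varepsilon$,
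$$\mathbb E\sup_{s\le t}|Z^\varepsilon_s|^2\le8v_\varepsilon t+O(t^2),\qquad\mathbb E\sup_{s\le t}|X^\varepsilon_s|^2\le16(\operatorname{tr}A+v_\varepsilon)t+O(t^2).\tag{4}$$
Since $X=X^1$ on $[0,t]$ with probability $1-O(t)$, it follows that
$$\mathbb E(1\wedge|X_t|^2)=O(t).\tag{5}$$

## 3. The leading term

**Proof of Theorem 1.** By Tonelli's theorem, $m(t,u)=\mathbb E\,w(u\cdot X_t)$ and $M(t)=\mathbb E\,W(X_t)$. Since $\int_0^\infty(1-\cos ra)r^{-2}dr=\pi|a|/2$,
$$w(a)=\frac{|a|}2-\frac1\pi\int_0^1\frac{1-\cos ra}{r^2}\,dr=\frac{|a|}2-\frac{a^2}{2\pi}+O(a^4).\tag{6}$$
The function $w$ is continuous, positive away from $0$, and tends to $1/\pi$ at infinity. Thus $c(1\wedge|a|)\le w(a)\le1\wedge|a|$. Also $1\wedge|n\cdot y|\ge(1\wedge|y|)\,|n\cdot y|/|y|$. By (3) we get $W(y)\asymp1\wedge|y|\asymp\phi(y)$, which proves (a).

Fatou's lemma and Tonelli's theorem give
$$\liminf\frac{M(t)}t\ge\frac1\pi\int\!\!\int_1^\infty\frac{\operatorname{Re}\psi(rn)}{r^2}\,dr\,d\sigma=\int W\,d\nu+\frac1\pi\int_1^\infty\Big(\int n\cdot An\,d\sigma\Big)dr .$$
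If $A\ne0$, then $\int n\cdot An\,d\sigma>0$, because $\Pi$ vanishes only at $0$. Hence
$$H(t)/t\to\infty\quad\text{whenever $X$ has infinite variation.}\tag{7}$$
By (3) and (6), for each $\eta>0$ there is $C_\eta$ such that
$$|\phi(y)-W(y)|\le\eta\phi(y)+C_\eta(1\wedge|y|^2).$$
By (5), $|H(t)-M(t)|\le\eta H(t)+O(t)$. Together with (7), this proves (b).

Finally, let $X$ be isotropic of infinite variation, and suppose $\operatorname{Per}(\Omega)=\infty$. Let $\bar\phi(r)$ be the mean of $\phi$ over the sphere of radius $r$. By Fatou's lemma, $\bar\phi(r)/r\to\infty$. So for each $N$ there is $C_N$ with $N(1\wedge r)\le\bar\phi(r)+C_N(1\wedge r^2)$. Since $H(t)=\mathbb E\bar\phi(|X_t|)$, we obtain $Nm(t)\le H(t)+O(t)$. Applying (a) and (7) to a ball shows that $m(t)/t\to\infty$. Thus $H/m\to\infty$. ∎

**Corollary 5.** Let $\Omega$ have finite perimeter.

(a) Suppose that $\psi(ru)/V(r)\to\Lambda(u)\in\mathbb C$ as $r\to\infty$, uniformly for $|u|=1$, where $V\in\mathcal R_\alpha$, $1<\alpha\le2$ and $\Lambda\not\equiv0$. If $R_t\to\infty$ and $tV(R_t)\to1$, then
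$$R_tH(t)\to\pi^{-1}\Gamma(1-1/\alpha)\int\operatorname{Re}\big(\Lambda(n)^{1/\alpha}\big)\,d\sigma .$$

(b) If $X$ is isotropic of infinite variation and $\psi\in\mathcal R_1$, then
$$H(t)\sim\frac{\operatorname{Per}(\Omega)}\pi\;t\int_1^{\psi^-(1/t)}\frac{\psi(r)}{r^2}\,dr .$$

*Proof.* (a) Finite variation would imply $\psi(\xi)=O(|\xi|)$ at infinity, so Theorem 1(b) applies. Substitute $r=R_ts$ in $m(t,u)$. For fixed $\alpha'\in(1,\alpha)$, Potter's bounds give $t|\psi(R_tsu)|\le Cs^{\alpha'}$ for $1/R_t\le s\le1$. Now use dominated convergence and the identity
$$\int_0^\infty(1-e^{-zs^\alpha})s^{-2}ds=\Gamma(1-1/\alpha)z^{1/\alpha},\qquad \operatorname{Re}z\ge0 .$$

(b) Put $R=\psi^-(1/t)$, so that $t\psi(R)=1$. By Karamata's theorem,
$$\Big|\pi m(t)-t\int_1^R\psi(r)r^{-2}dr\Big|\le t^2\int_1^R\psi(r)^2r^{-2}dr+\frac1R=O(1/R).$$
For slowly varying $\ell$ one has $\ell(R)=o\big(\int_1^R\ell(r)\,dr/r\big)$ [5, Proposition 1.5.9a]. Taking $\ell(r)=\psi(r)/r$ shows that the error is negligible. ∎

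## 4. Proof of Theorem 2

Corollary 5(a) shows that (i) implies (1), and hence (ii).

If $X$ has finite variation, then $\psi(r)=o(r)$, and $H(t)\asymp t$ for small $t$ by Theorem 1(a). So neither (ii) nor (iii) holds. We may therefore assume infinite variation.

Let $\lambda(dr)=r^{-2}dr$ on $(0,\infty)$, and put $\mu(u)=\lambda\{r\ge1:\psi(r)>u\}$. By Theorem 1 we may replace $H$ by
$$F(t)=\int_1^\infty(1-e^{-t\psi})\,d\lambda=\int_0^\infty e^{-v}\mu(v/t)\,dv .\tag{8}$$
This function is increasing and concave, and $F(0)=0$. Write $R=\psi^-$. We use the standard inequalities
$$\big|\sqrt{\psi(r)}-\sqrt{\psi(s)}\big|\le\sqrt{\psi(|r-s|)},\qquad\psi(r)\le Cr^2\ \ (r\ge1).\tag{9}$$
For large $u$ we have
$$\mu(u)\le1/R(u)\le9\mu(u/5).\tag{10}$$
The first inequality is clear. For the second, write $R=R(u)$. For each $r\in(R,2R)$, (9) shows that $\psi(r)$ or $\psi(r+R)$ is at least $u/4$. So $\{\psi>u/5\}\cap(R,3R)$ has length at least $R$.

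### (ii) implies (iii)

Suppose that $R(u)F(1/u)\to c<\infty$. By (8) and (10), $c>0$.

*Step 1: $\mu\sim1/R$.* Concavity of $F$ gives $\limsup_{u\to\infty}R(bu)/R(u)\le b$ for every $b>1$. Take $1<b'<b$ and $u=\psi^*(r)$. For large $r$ we have $R(b'u)\le bR(u)\le br$. Hence
$$\liminf_{r\to\infty}\psi^*(br)/\psi^*(r)\ge b\qquad(b>1).\tag{11}$$
Fix $\eta\in(0,1/2)$. For large $r$, (11) shows that the maximum of $\psi$ on $[0,r]$ is attained in $[(1-\eta)r,r]$, and that $\psi^*(\eta r)\le2\eta\psi^*(r)$. By (9),
$$\sqrt{\psi(r)}\ge(1-\sqrt{2\eta})\sqrt{\psi^*(r)}.$$
Thus $\psi\sim\psi^*$. By (11) again, for each $b>1$ and all large $u$ we have $\psi>u$ on $[bR(u),\infty)$. Therefore $\mu\sim1/R$, and
$$F(1/u)/\mu(u)\to c.\tag{12}$$

*Step 2: regular variation of $F$.* Let $G(u)=\int_0^u\mu$. By (8) and (12), $G(u)\le e\,uF(1/u)\le Cu\mu(u)$ for large $u$. Integrating $(\log G)'(u)\ge1/(Cu)$ gives, for fixed $\eta\in(0,1)$ and large $u$,
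$$\int_0^\eta\mu(vu)\,dv=\frac{G(\eta u)}u\le C\eta^{1/C}\mu(u).\tag{13}$$

Let $t_k\to0$. The concave functions $F(t_ks)/F(t_k)$ lie between $1\wedge s$ and $1\vee s$. So a subsequence converges on $(0,\infty)$ to a continuous function $f$ with the same bounds. Put $t=t_ks$ in (8) and divide by $F(t_k)$. For $v\ge\eta$, use (12), the monotonicity of $\mu$ and dominated convergence. For $v<\eta$, use (13). Letting $k\to\infty$ and then $\eta\to0$ gives
$$c f(s)=\int_0^\infty e^{-v}f(s/v)\,dv .$$

Deny's theorem [10] states the following. If the support of a positive measure $\kappa$ generates $\mathbb R$, then every nonnegative continuous solution of $g=g*\kappa$ is a mixture of exponentials that solve the same equation. In logarithmic coordinates, this shows that $f$ is a mixture of powers $s^\beta$ with $\beta<1$ and $\Gamma(1-\beta)=c$.

Negative exponents are excluded because $f\le1$ on $(0,1]$. On $[0,1)$ the function $\beta\mapsto\Gamma(1-\beta)$ is injective. Since $f(1)=1$, we get $f(s)=s^\beta$, where $\beta<1$ depends only on $c$. This proves (iii).

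### (iii) implies (i)

By (9), $F(t)\le C\sqrt t$, so $\beta\ge1/2$. Put $\alpha=1/\beta\in(1,2]$. Karamata's Tauberian theorem and the monotone density theorem [5, §1.7], applied to (8), give $\mu\in\mathcal R_{-\beta}$. This controls only the distribution of $\psi$ under $\lambda$. It remains to rule out oscillation of $\psi$.

Put $\psi_u(s)=u^{-1}\psi(s/\mu(u))$. For fixed $v>0$ and large $u$,
$$\lambda(\psi_u>v)=\mu(uv)/\mu(u)\to v^{-\beta}.\tag{14}$$
If $v>5(9s)^\alpha$, then (10) gives $\liminf_u\mu(u)R(vu)\ge(v/5)^\beta/9>s$. Hence
$$\limsup_{u\to\infty}\ \sup_{[0,s]}\psi_u\le5(9s)^\alpha.\tag{15}$$
By (9), (15) and the Arzelà–Ascoli theorem, every sequence $u_k\to\infty$ has a subsequence along which $\psi_{u_k}$ converges locally uniformly to some $\chi$.

By Lévy's continuity theorem, $\chi$ is the exponent of a symmetric infinitely divisible law on $\mathbb R$:
$$\chi(s)=as^2+\int(1-\cos sy)\,\nu'(dy).$$
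By (15), $\int_0^1\chi(s)s^{-2}ds<\infty$. Tonelli's theorem then gives $\int(|y|\wedge y^2)\,\nu'(dy)<\infty$. Consequently $\chi$ is continuously differentiable.

By Fatou's lemma and (14),
$$\lambda(v_1<\chi<v_2)\le v_1^{-\beta}-v_2^{-\beta}\qquad(0<v_1<v_2).\tag{16}$$
In particular, the positive level sets of $\chi$ are null. For fixed $v>0$, (15) shows that the sets $\{\psi_u>v\}$ eventually lie in one interval $[s_1,\infty)$ with $s_1>0$. So dominated convergence gives $\lambda(\chi>v)=v^{-\beta}$.

Suppose that $\chi(s_0)=v>0$ and $\chi'(s_0)=0$. Then $\lambda(|\chi-v|<\eta)/\eta\to\infty$ as $\eta\to0$, contradicting (16). So $\chi'$ does not vanish on $\{\chi>0\}$. On each component of this set, $\chi$ starts from $0$ and is therefore strictly increasing. Hence there is just one component, and it is unbounded. For $s$ in this component,
$$1/s=\lambda(\chi>\chi(s))=\chi(s)^{-\beta}.$$
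By continuity, $\chi(s)=s^\alpha$ for all $s\ge0$.

Thus $\psi_u(s)\to s^\alpha$ locally uniformly as $u\to\infty$. Since $\mu(k)\downarrow0$ and $\mu(k+1)/\mu(k)\to1$, we can choose integers $k=k(r)\to\infty$ with $r\mu(k)\to1$ as $r\to\infty$. Then
$$\frac{\psi(sr)}{\psi(r)}=\frac{\psi_k(sr\mu(k))}{\psi_k(r\mu(k))}\to s^\alpha .\qquad∎$$

## 5. Erosion by a small compact set

Let $\mathcal K$ be the space of compact sets containing $0$, with the Hausdorff metric. Put $\|K\|=\max_{y\in K}|y|$ and $h_K(u)=\max_{y\in K}u\cdot y$. The set $\{K:\|K\|\le1\}$ is compact. For open $\Omega$ of finite measure and finite perimeter, define
$$D(K)=\{x\in\Omega:x+K\not\subset\Omega\},\quad\Phi(K)=|D(K)|,\quad\Phi_1(K)=\int h_K(n)\,d\sigma,\quad\Psi=\Phi-\Phi_1 .$$
Then $\Phi(\{0,y\})=\phi(y)$ and $\Phi_1(\{0,y\})=\Pi(y)$. By (3), $\Phi_1(K)\ge c\|K\|$.

Since $\Omega$ is open, the reverse Fatou lemma shows that $\Phi$ is upper semicontinuous. If $K_k\to\{0,y\}$, choose $y_k\in K_k$ with $y_k\to y$. Then $\Phi(K_k)\ge\phi(y_k)\to\phi(y)$. So $\Phi$ is continuous at each set $\{0,y\}$.

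**Lemma 6.** Under (M), $\Psi(K)=o(\|K\|)$ as $\|K\|\to0$.

*Proof.* By compactness, it suffices to prove $\Phi(r_kK_k)/r_k\to\Phi_1(K)$ whenever $r_k\downarrow0$, $K_k\to K$ and $\|K_k\|\le1$.

Put $T_r=\{0<\delta\le r\}$, so that $D(r_kK_k)\subset T_{r_k}$. The measures $\theta_k=r_k^{-1}1_{D(r_kK_k)}\,dx$ therefore have bounded mass. Let $\theta$ be any vague subsequential limit. For $y_k\to y$ and $g\in C_c^1$, a change of variables and the Gauss–Green formula give
$$\int g(x)\,\frac{1_\Omega(x)-1_\Omega(x+r_ky_k)}{r_k}\,dx\to\int_\Omega y\cdot\nabla g\,dx=\int g\;n\cdot y\,d\sigma .\tag{17}$$

If $y_k\in K_k$, then $1_{D(r_kK_k)}(x)\ge1_\Omega(x)-1_\Omega(x+r_ky_k)$. Hence $\theta\ge(n\cdot y)\sigma$ for every $y\in K$. Using a countable dense subset of $K$, we get $\theta\ge h_K(n)\sigma$.

Apply this with every $K_k$ equal to the closed unit ball. Together with (M), it shows that $r^{-1}1_{T_r}dx\to\sigma$ vaguely, with convergence of the total masses. For general $K_k$, it follows that $(\theta_k)$ is tight and $\theta\le\sigma$.

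Now suppose that $K$ lies in the open ball with centre $p$ and radius $\rho$. For large $k$ so does $K_k$, and
$$1_{D(r_kK_k)}(x)\le1_\Omega(x)-1_\Omega(x+r_kp)+1_{T_{r_k\rho}}(x+r_kp).$$
Indeed, if $\delta(x+r_kp)>r_k\rho$, then $x\in x+r_kK_k\subset\Omega$ and both sides vanish. Otherwise the right side equals $1_\Omega(x)$. By (17), $\theta\le(n\cdot p+\rho)\sigma$.

For a unit vector $u$, the infimum of $u\cdot p+\rho$ over such balls with rational $p$ and $\rho$ is $h_K(u)$. To see this, take $p$ near $-Nu$ and $\rho$ near $N+h_K(u)+\eta$, with $\eta>0$ fixed and $N$ large. Therefore $\theta=h_K(n)\sigma$, and tightness gives convergence of the masses. ∎

For the rest of this section, $\Omega$ is bounded and $C^{1,1}$. We use the following standard facts; see [9]. The signed distance $b$, negative in $\Omega$, is $C^{1,1}$ in a tube around $\partial\Omega$. The map $(z,s)\mapsto z-sn(z)$ is a bi-Lipschitz parametrization of the tube, with Jacobian $\det(I-sS(z))$, and $\nabla b(z-sn(z))=n(z)$. For Lipschitz vector fields $V$ on $\partial\Omega$,
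$$\int\operatorname{div}_{\partial\Omega}V\,d\sigma=\int(V\cdot n)\operatorname{tr}S\,d\sigma.\tag{18}$$
At each $z\in\partial\Omega$ where $n$ is differentiable, $\nabla b$ is differentiable with derivative $S(z)$. Hence, for small $r$,
$$\big|b(z+v)-n\cdot v-\tfrac12v\cdot Sv\big|\le\omega_z(r)\,r^2\qquad(|v|\le3r),\tag{19}$$
where $\omega_z(r)$ is uniformly bounded and tends to $0$ with $r$ for a.e. $z$.

**Lemma 7.** For $K\in\mathcal K$, let $y_K(z)$ be any maximizer of $n(z)\cdot y$ over $K$. For a.e. $z$, the value $y_K\cdot Sy_K$ does not depend on this choice. If $r_k\downarrow0$ and $K_k\to K$, then
$$r_k^{-2}\Psi(r_kK_k)\to\Psi_2(K):=\frac12\int\big(y_K\cdot Sy_K-h_K(n)^2\operatorname{tr}S\big)d\sigma .$$
Moreover, $|\Psi(K)|\le C\|K\|^2$ on $\mathcal K$, and $\phi(y)=\Pi(y)+o(|y|^2)$ as $y\to0$.

*Proof.* Both $n$ and $h_K\circ n$ are Lipschitz, so both are differentiable at a.e. $z$. If $y$ is a maximizer at such a point, then $z'\mapsto h_K(n(z'))-y\cdot n(z')$ has a minimum at $z$. Therefore
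$$S(z)y=\nabla_{\partial\Omega}(h_K\circ n)(z).\tag{20}$$
For two maximizers $y,y'$, this gives $y\cdot Sy-y'\cdot Sy'=(y+y')\cdot S(y-y')=0$.

By rescaling we may assume $\|K_k\|\le1$. Write $r=r_k$ and
$$g_k(z)=\max_{y\in K_k}\big(r\,n\cdot y+\tfrac12r^2\,y\cdot Sy\big).$$
Then $0\le g_k=rh_{K_k}(n)+O(r^2)$.

Every point of $D(rK_k)$ has the form $z-sn$ with $0<s<2r$. Such a point lies in $D(rK_k)$ exactly when $\max_{y\in K_k}b(z-sn+ry)\ge0$. By (19) and $Sn=0$, this maximum differs from $g_k(z)-s$ by at most $\omega_z(r)r^2$. So the set of admissible $s$ differs from $(0,g_k(z))$ by a set of length at most $2\omega_z(r)r^2$. Integrating the Jacobian $1-s\operatorname{tr}S+O(s^2)$ and using bounded convergence, we get
$$\Phi(rK_k)=\int\big(g_k-\tfrac12r^2h_K(n)^2\operatorname{tr}S\big)d\sigma+o(r^2).$$

Let $y_k$ attain $h_{K_k}(n)$, and let $y_k'$ attain $g_k$. Then
$$\tfrac12y_k\cdot Sy_k\le r^{-2}\big(g_k-rh_{K_k}(n)\big)\le\tfrac12y'_k\cdot Sy'_k .$$
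Every limit point of $(y_k)$ or $(y_k')$ maximizes $n\cdot y$ over $K$. So the middle term tends a.e. to $\frac12y_K\cdot Sy_K$. Bounded convergence proves the stated limit.

By compactness, $|\Psi(K)|\le C\|K\|^2$ for small $\|K\|$. For the remaining $K$, use $\Phi\le|\Omega|$ and $\Phi_1(K)\le\operatorname{Per}(\Omega)\|K\|$.

Finally, let $K=\{0,y\}$ and $V=h_K(n)\,y$. By (20), $\operatorname{div}_{\partial\Omega}V=y\cdot Sy_K=y_K\cdot Sy_K$. Also $V\cdot n=h_K(n)^2$. Thus (18) gives $\Psi_2(\{0,y\})=0$. Compactness of the unit sphere then yields $\phi(y)-\Pi(y)=o(|y|^2)$. ∎

**Lemma 8.** $\displaystyle\mathbb E\,\Psi_2\big(B[0,1]\big)=-\frac12\int\operatorname{tr}(A_nS)\,d\sigma$.

*Proof.* Fix $z$, and put $a=n\cdot An$ and $Y=n\cdot B$. Let $T$ be the first time at which $Y$ attains its maximum on $[0,1]$. We take $y_K=B_T$.

Suppose $a>0$, and put $e=An/a$. Then $B-eY$ is independent of $Y$ and has covariance $2A_nt$. The reflection principle gives $\mathbb EY_T^2=2a$, and the arcsine law gives $\mathbb ET=1/2$. Since $a\,e\cdot Se=\operatorname{tr}(AS)-\operatorname{tr}(A_nS)$,
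$$\begin{aligned}\mathbb E\big[B_T\cdot SB_T-Y_T^2\operatorname{tr}S\big]&=2a\,e\cdot Se+\operatorname{tr}(A_nS)-2a\operatorname{tr}S\\&=2\big(\operatorname{tr}(AS)-a\operatorname{tr}S\big)-\operatorname{tr}(A_nS).\end{aligned}$$

If $a=0$, then $An=0$, $T=0$, and the left side is zero. The Lipschitz map $z\mapsto An(z)$ has zero derivative a.e. on its zero set. So $AS=0$ a.e. there, and the last expression is zero too.

Now integrate over $\partial\Omega$. Formula (18) with $V=An$ gives $\int(\operatorname{tr}(AS)-a\operatorname{tr}S)\,d\sigma=0$. ∎

## 6. Small-time limits for functionals of the range

For a càdlàg path $Y$ starting at $0$, let $K_t(Y)$ be the closure of $\{Y_s:s\le t\}$. The next two lemmas also hold, with the same proofs, when $K_t(Y)$ is replaced by $\{0,Y_t\}$ and $\mathcal K$ by the space of sets $\{0,y\}$. We call these the *endpoint versions*.

**Lemma 9.** Let $f:\mathcal K\to\mathbb R$ be bounded, Borel, and continuous at every set $\{0,y\}$, $y\in\mathbb R^d$, with $f(\{0\})=0$. For fixed $\varepsilon$,
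$$\mathbb Ef(K_t(X))=\mathbb Ef(K_t(X^\varepsilon))+t\int_{|y|>\varepsilon}f(\{0,y\})\,\nu(dy)+o(t).$$

*Proof.* The process $X-X^\varepsilon$ is compound Poisson and independent of $X^\varepsilon$. We split according to its number of jumps in $[0,t]$.

No jump contributes $(1-O(t))\,\mathbb Ef(K_t(X^\varepsilon))$, and this expectation tends to $0$. Two or more jumps contribute $O(t^2)$. If there is exactly one jump $y$, then $K_t(X)$ is within Hausdorff distance $\sup_{s\le t}|X_s^\varepsilon|$ of $\{0,y\}$. By bounded convergence, this event contributes the integral term up to $o(t)$. ∎

**Lemma 10.** Let $f:\mathcal K\to\mathbb R$ be Borel, with $|f(K)|\le C\|K\|^2$. Suppose that $r_k^{-2}f(r_kK_k)\to f_2(K)$ whenever $r_k\downarrow0$ and $K_k\to K$. Then
$$\limsup_{t\to0}\big|t^{-1}\mathbb Ef(K_t(X^\varepsilon))-\mathbb Ef_2(K_1(B))\big|\le16Cv_\varepsilon .$$

*Proof.* Put $\zeta_t=t^{-1/2}\sup_{s\le t}|Z_s^\varepsilon|$. For $\varepsilon'<\varepsilon$, we have $Z^\varepsilon=Z^{\varepsilon'}$ on $[0,t]$ with probability $1-O(t)$. By (4), $\limsup\mathbb P(\zeta_t>\eta)\le8v_{\varepsilon'}/\eta^2$. Letting $\varepsilon'\to0$ shows that $\zeta_t\to0$ in probability.

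Let $\widetilde K_t$ be the set $K_1$ of the path $s\mapsto B_s+t^{-1/2}Z^\varepsilon_{ts}$. By Brownian scaling, $\sqrt t\,\widetilde K_t$ has the law of $K_t(X^\varepsilon)$. Also $\widetilde K_t\to K_1(B)$ in probability. Hence
$$U_t:=\big|t^{-1}f(\sqrt t\,\widetilde K_t)-f_2(K_1(B))\big|\to0\quad\text{in probability}.$$
With $N=3C\sup_{s\le1}|B_s|^2$ we have $U_t\le N+2C\zeta_t^2$. Thus $\mathbb EU_t\le\mathbb E(U_t\wedge N)+2C\,\mathbb E\zeta_t^2$. The first term tends to $0$ by dominated convergence, and (4) bounds the second. ∎

## 7. Proofs of Theorems 3 and 4

**Proof of Theorem 3.** The function $f=\phi-W$ is bounded and continuous, and $H(t)-M(t)=\mathbb Ef(X_t)$. By Lemma 7 and (6),
$$f(y)=f_2(y)+o(|y|^2),\qquad f_2(y)=\frac1{2\pi}\int(n\cdot y)^2d\sigma .$$
In particular $|f(y)|\le C(1\wedge|y|^2)$, so $f$ is $\nu$-integrable. Apply the endpoint versions of Lemmas 9 and 10, and let $\varepsilon\to0$. This gives
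$$t^{-1}\mathbb Ef(X_t)\to\int f\,d\nu+\mathbb Ef_2(B_1).$$
Since $\mathbb E(n\cdot B_1)^2=2\,n\cdot An$, the theorem follows. ∎

**Proof of Theorem 4.** We first check that $L(t)=\mathbb E\Phi(K_t(X))$. If $\tau\le t$ for the process $x+X$, then $x+K_t(X)$ meets $\Omega^c$ by right continuity. Conversely, suppose that $x+K_t(X)$ meets $\Omega^c$. Then the stopping times $\tau_k=\inf\{s:\delta(x+X_s)<1/k\}$ increase to a limit $\tau_\infty\le t$. By quasi-left-continuity, $x+X_{\tau_\infty}\in\Omega^c$ almost surely on this event. Fubini's theorem gives the claim.

Put $I(t)=\int_0^tH(s)\,ds/s$. This is finite, since $H(s)=O(\sqrt s)$ by (3) and (5). Let $L^\varepsilon$ and $I^\varepsilon$ be the corresponding quantities for $X^\varepsilon$. By Lemma 9 and its endpoint version, both $L-L^\varepsilon$ and $I-I^\varepsilon$ equal $t\int_{|y|>\varepsilon}\phi\,d\nu+o(t)$. Thus
$$L-I=L^\varepsilon-I^\varepsilon+o(t),\qquad I^\varepsilon\le I+o(t).\tag{21}$$

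For an integrable real random walk $(\xi_k)$ starting at $0$, the Kac–Spitzer formula [16, 24] states that
$$\mathbb E\max_{0\le k\le N}\xi_k=\sum_{k=1}^Nk^{-1}\,\mathbb E\xi_k^+ .$$
Apply it to $\xi_k=u\cdot X^\varepsilon_{kt/N}$ with $N=2^j\to\infty$. The function $s\mapsto\mathbb E(u\cdot X_s^\varepsilon)^+$ is continuous and $O(\sqrt s)$, so the Riemann sums converge. We get
$$\mathbb E\sup_{s\le t}u\cdot X_s^\varepsilon=\int_0^t\mathbb E(u\cdot X^\varepsilon_s)^+\,\frac{ds}s .$$
Taking $u=n$ and integrating against $\sigma$ gives
$$J(t):=\mathbb E\Phi_1(K_t(X^\varepsilon))=\int_0^t\mathbb E\,\Pi(X_s^\varepsilon)\,\frac{ds}s .$$
Consequently
$$L^\varepsilon-J=\mathbb E\Psi(K_t(X^\varepsilon)),\qquad I^\varepsilon-J=\int_0^t\mathbb E\Psi(\{0,X^\varepsilon_s\})\,\frac{ds}s .\tag{22}$$

*Part (b).* By Lemma 7, Lemma 10 and its endpoint version apply to $\Psi$. Since $\Psi_2(\{0,y\})=0$, (21) and (22) give
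$$\limsup_{t\to0}\big|t^{-1}(L(t)-I(t))-\mathbb E\Psi_2(B[0,1])\big|\le32Cv_\varepsilon .$$
Let $\varepsilon\to0$ and apply Lemma 8.

*Part (a).* Fix $\eta\in(0,1/2)$. By Lemma 6 and the bound $\Phi_1(K)\ge c\|K\|$, there is $C_\eta$ such that
$$|\Psi(K)|\le\eta\Phi_1(K)+C_\eta\|K\|^2\qquad(K\in\mathcal K).$$
Put $q_\varepsilon=\operatorname{tr}A+v_\varepsilon$. By (4) and (22),
$$\max\big(|L^\varepsilon-J|,\ |I^\varepsilon-J|\big)\le\eta J+16C_\eta q_\varepsilon t+o(t).\tag{23}$$
In particular $J\le2I^\varepsilon+32C_\eta q_\varepsilon t+o(t)$. With (21), this gives
$$|L-I|\le4\eta I+64C_\eta q_\varepsilon t+o(t).$$

The function $H$ is subadditive because $\phi$ is, and $H(0+)=0$. Hence $\liminf H(t)/t\ge H(1)>0$, and so $\ell:=\liminf I(t)/t>0$. Therefore
$$\limsup|L/I-1|\le4\eta+64C_\eta q_\varepsilon/\ell .$$
If $A\ne0$, then $\ell=\infty$ by (7). If $A=0$, then $q_\varepsilon\to0$ as $\varepsilon\to0$. In both cases, letting $\varepsilon\to0$ and then $\eta\to0$ gives $L\sim I$.

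Suppose now that $X$ has infinite variation, and take $\varepsilon=1$. Since $L=L^1+O(t)$ and $L/t\to\infty$, (23) gives $L\sim J$. By (4) and the inequality $0\le a-(1\wedge a)\le a^2$ for $a\ge0$,
$$J(t)=\int\mathbb E\Big[1\wedge\sup_{s\le t}n\cdot X^1_s\Big]d\sigma+O(t).$$
Replacing $X^1$ by $X$ changes this by $O(t)$. This completes the proof. ∎

**Proof of (2).** For $\psi(\xi)=|\xi|^\alpha$ with $1<\alpha<2$,
$$\pi m(t)=\Gamma(1-1/\alpha)\,t^{1/\alpha}-\frac t{\alpha-1}+O(t^2).$$
By (6) and Tonelli's theorem,
$$\int(\Pi-W)\,d\nu=\frac{\operatorname{Per}(\Omega)}\pi\int_0^1r^{\alpha-2}dr=\frac{\operatorname{Per}(\Omega)}{\pi(\alpha-1)} .$$
These two contributions of order $t$ cancel in Theorem 3, leaving $-t\int(\Pi-\phi)\,d\nu=-c_\alpha t$. The constant $c_\alpha$ is positive because $\phi\le\Pi$, with strict inequality for large $|y|$. The formula for $L$ follows from Theorem 4(b) with $A=0$. ∎
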